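\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Dt}{\Delta_{\mathrm{tor}}}
\newcommand{\Dtor}{D^b_c(R)_{\mathrm{tor}}}
\newcommand{\Domss}{\mathrm{Dom}^{ss}_\Delta}
\newcommand{\Fil}{\mathrm{Fil}_\Delta}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\Coht}{\operatorname{Coh}_{\mathrm{tor}}(k^{\mathrm{Syn}})}
\newcommand{\bs}{\mathbf s}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
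\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Stable torsion $F$-gauges via gauges of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang classified the stable torsion coherent $F$-gauges over a perfect
field and determined the semistable categories, using the
classification of modules over a semilinear string algebra.  We give a
short proof of his theorem.  An elementary inequality between lengths
shows that one Nygaard modification turns all semistable objects of a
given rational slope into graded modules of finite length over
$A=W[u,t]/(ut-p)$.  The Christoffel domino of slope $d/q$ becomes
$A/(u,t^q)$, and the Euler characteristic of its Koszul complex gives
both the uniqueness of the stable object and the block decomposition.
The same inequality recovers the comparison with Ekedahl's type
filtration, the description of the $F$-gauge heart by slopes, and the
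list of weakly simple objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, with Witt ring $W$ and
Frobenius $\sigma$.  Zhang \cite{Zh} has constructed a
Harder--Narasimhan (HN) theory for torsion coherent $F$-gauges over $k$.
His main theorem, Theorem~C below, lists its stable objects and describes
its semistable categories.  We give a short proof of that theorem, and we
also prove the three theorems that accompany it.  The statements of
Theorems~A--D are Zhang's.  The proofs start from Ekedahl's foundational
results \cite{Ek}, stated in Section~\ref{sec:prelim}, and use no result
of \cite{Zh}.

The theory is formulated through Ekedahl's equivalence
$S\colon D^b_c(R)\simeq\Perf(k^{\mathrm{Syn}})$ between coherent
complexes over the Raynaud ring and coherent complexes of $F$-gauges.
Let $\Dt$ be the torsion part of the heart of the diagonal $t$-structure
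on $D^b_c(R)$.  An object $M\in\Dt$ has a rank, the sum of its domino
numbers, and a degree, the Euler characteristic of its totalization
$\bs(M)$.  If $M\ne0$, its slope is
$\mu(M)=\deg M/\rk M\in\mathbb Q\cup\{+\infty\}$.  The first two theorems
compare $\mu$ with Ekedahl's type filtration $\Fil$ and with the abelian
category of torsion coherent $F$-gauges.

\medskip
\noindent\textbf{Theorem A} (Theorem~\ref{thm:hn})\textbf{.}
\emph{HN filtrations for $\mu$ exist in $\Dt$ and are unique.  An object
has $+\infty$ among its HN slopes if and only if it has a nonzero
finite-torsion subobject.  If $M$ is a diagonal domino and
$r\in\mathbb Z$, then $\Fil^rM=F^{\ge r}_{\HN}M$ and
$\Fil^{r+1/2}M=F^{>r}_{\HN}M$.}

\medskip
\noindent\textbf{Theorem B} (Theorem~\ref{thm:tilt})\textbf{.}
\emph{The charge $Z=-\deg+i\rk$ defines a locally finite Bridgeland
stability condition $(Z,\cP)$, and $S$ identifies
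$\langle\Dt^{\HN\le0}[1],\Dt^{\HN>0}\rangle=\cP((1/2,3/2])$ with
$\Coht$.  The stable torsion $F$-gauges are the $S(M)$ with $M$ stable of
positive slope and the $S(M[1])$ with $M$ stable of nonpositive slope.}

\medskip
Let $\Domss(\lambda)$ consist of zero and the semistable objects of slope
$\lambda$.  The Christoffel dominoes $U_{d/q}$ are recalled in
Definition~\ref{def:christoffel}.

\medskip
\noindent\textbf{Theorem C} (Theorems~\ref{thm:stable}
and~\ref{thm:blocks})\textbf{.}
\emph{Let $\lambda=r+d/q$, where $r\in\mathbb Z$, $0<d\le q$ and
$\gcd(d,q)=1$.  Put $U=U_{d/q}(r\mathbf1)$.}
\begin{enumerate}
\item[(i)] \emph{The stable objects of slope $\lambda$ are the
Breuil--Kisin twists $U\{m\}$, $m\in\mathbb Z$.  Those of slope $+\infty$
are the twists of the simple Dieudonn\'e modules of finite length.}
\item[(ii)] \emph{Let $\Domss(\lambda)_a$ be the full subcategory of
objects with all composition factors among the $U\{a+bq\}$,
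$b\in\mathbb Z$.  One has exact $\mathbb Z_p$-linear equivalences
\[
 \Domss(\lambda)\simeq\prod_{a=0}^{q-1}\Domss(\lambda)_a
 \simeq\Domss(0)^q,
\]
of which the first is canonical.  Moreover $\Domss(0)$ is equivalent to
the category $\cL$ of graded modules of finite length over
$A=W[u,t]/(ut-p)$.}
\end{enumerate}

\medskip
\noindent\textbf{Theorem D} (Theorem~\ref{thm:weak})\textbf{.}
\emph{A diagonal domino of type $\frac12$ is weakly simple if and only if
it is a twist of $U_{1/q}$ or of $U_{(q-1)/q}$ for some $q\ge2$.}

\medskip
The new step is to describe the whole category $\Domss(\lambda)$ before
knowing any of its objects.  Let $x_i$ be the fractional part of
$i\lambda$, and put
$\epsilon(i)=\lfloor i\lambda\rfloor-\lfloor(i-1)\lambda\rfloor$.

\medskip
\noindent\textbf{Theorem E} (Theorem~\ref{thm:reduction})\textbf{.}
\emph{The functor $M\mapsto S(M(-\epsilon)[1])$ identifies
$\Domss(\lambda)$ with the category of those $N\in\cL$ that are
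semistable, in King's sense, for the weight
$\sum_ix_i\bigl(\ell(N^{i+1})-\ell(N^i)\bigr)$.}

\medskip
Theorem~E comes from an inequality between the lengths of the levels of an
$F$-gauge (Lemma~\ref{lem:length}).  It carries $U$ to $A/(u,t^q)$.  The
submodules of this module form a chain, so its stability can be read off.
Its Koszul complex has three terms, and their alternating length shows
both that $U$ is the only stable object up to twist and that twists in
different classes modulo $q$ have no extensions.

The proof in \cite{Zh} takes another route.  It first classifies all
indecomposable objects that are killed by $p$ and have slopes in $(0,1)$
\cite[Proposition~4.12]{Zh}.  That step combines the string--band theorem
of Bennett-Tennenhaus and Crawley-Boevey \cite{BTCB} with Ekedahl's
boundary condition, his move on interval objects, and a matrix computation
of extensions.  Stability is then proved by induction on Farey parents,
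and self-extensions are excluded by a further argument
\cite[Theorem~4.20 and Proposition~4.28]{Zh}.  None of these steps is
needed here, and integer slopes need no separate treatment.  We do not
recover the classification of indecomposables, which Theorems~A--D do not
assert, and we do not discuss the geometric applications of \cite{Zh}.

Several ideas are borrowed.  The periodic modification by $\epsilon$ and
the functor that repeats each level $q$ times come from the proof of
\cite[Theorem~4.31]{Zh}, where they are applied to one block after the
classification is complete.  The formal parts of the proofs of
Theorems~A, B and~D also follow \cite{Zh}.  Semistability for a weight is
King's notion \cite{Ki}.  Lemma~\ref{lem:koszul} is an analogue over $A$
of a case of Crawley-Boevey's formula for preprojective algebras
\cite[Lemma~1]{CB}.  Deducing uniqueness from a positive Euler
characteristic is Mukai's argument for rigid sheaves on K3 surfaces
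\cite{Mu}.  Theorem~E was suggested by the action of the Weyl group on
stability parameters for affine preprojective algebras, as in \cite{BKT},
but that theory is not used.  For a detailed account of Ekedahl's theory,
including the weakly simple objects, see Yang \cite{Ya}.  A second proof
of Ekedahl's equivalence is given in \cite{Zh2}.

\medskip
\noindent\textbf{Notation and conventions.}
The length of a $W$-module is written $\ell$.  On $D^b_c(R)$, the internal
shift is $(a)$, the cohomological shift is $[a]$, and a \emph{twist} is a
Breuil--Kisin twist $M\{a\}=M(a)[-a]$.  On a Dieudonn\'e module of finite
length, $V$ is required to be nilpotent.  The symbols $\mathbf1$ and
$\delta_i$ denote the constant function $1$ on $\mathbb Z$ and the
indicator function of $i$.

\section{Preliminaries}
\label{sec:prelim}

Theorems~\ref{thm:ek1} and~\ref{thm:ek2} contain everything we need from
\cite{Ek}.  All of it is also used in \cite{Zh}, from which we take the
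numbered references.  The two lemmas of this section are known as well
(compare \cite[Lemma~3.11 and Theorem~4.24]{Zh}), and we include their
proofs.

\subsection{Diagonal complexes}

The Raynaud ring $R$ is generated over $W$ by a $\sigma$-linear $F$ and a
$\sigma^{-1}$-linear $V$ of degree $0$ and a linear $d$ of degree $1$,
with $FV=VF=p$, $d^2=0$ and $FdV=d$.  One sets $F^{-n}d=dV^n$ for all
$n\in\mathbb Z$.  An object of the bounded coherent derived category
$D^b_c(R)$ of graded $R$-modules has an internal and a cohomological
degree, and $\bs\colon D^b_c(R)\to D(W)$ forms the total complex.

The \emph{elementary domino} $U_j$ is the module
$\prod_{n\ge0}kV^n\to\prod_{n\ge j}k\,dV^n$ in internal degrees $0,1$.
The Euler characteristic of $\bs(U_j)$ is $j$.  A \emph{domino of
dimension $n$} is an iterated extension of $n$ elementary ones.  The
\emph{domino number} $T^{i,j}(M)$ is the dimension of the domino part of
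$d\colon H^j(M)^i\to H^j(M)^{i+1}$ \cite{IR}.

\begin{definition}[Nygaard modifications]
\label{def:modification}
Given $\varphi\colon\mathbb Z\to\mathbb Z$, define $e_i$ by $e_0=0$ and
$e_i-e_{i-1}=\varphi(i)$.  For a graded $R$-module $M$, let $M(\varphi)$
have terms $\sigma_*^{e_i}M^i$, the same $F$ and $V$, and differential
$F^{\varphi(i)}d$ from degree $i-1$ to degree $i$.  These functors are
exact, satisfy $M(\varphi)(\psi)=M(\varphi+\psi)$, and act termwise on
complexes.
\end{definition}

\begin{remark}
\label{rem:local}
Suppose the cohomology of $M$ lies in internal degrees $[m,n]$, where
$m\le0\le n$.  Then $M$ is quasi-isomorphic to its subquotient
$M^{\ge m}/M^{>n}$, so $M(\varphi)$ depends up to isomorphism only on
$\varphi(m+1),\dots,\varphi(n)$.  In particular, for any one coherent
complex we may take $\varphi$ finitely supported.  Changing $e_0$ only
introduces an overall Frobenius twist.  For the functions $\varphi$ in
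Theorem~C our normalization is that of \cite{Zh}.
\end{remark}

Let $\Delta$ be the heart of Ekedahl's diagonal $t$-structure, a bounded
$t$-structure on $D^b_c(R)$ with cohomology functors $\widetilde H^i$
\cite[Theorem~I.1.1]{Ek}.  The objects killed by a power of $p$ form a
triangulated subcategory $\Dtor$, with heart the Serre subcategory
$\Dt\subset\Delta$.  It contains the dominoes and the Dieudonn\'e modules
of finite length.  An object of $\Dt$ is \emph{finite torsion} if it is a
finite sum $\bigoplus_iL_i\{i\}$ of twists of such Dieudonn\'e modules.
It is a \emph{diagonal domino} if it has no nonzero finite-torsion
subobject.

\begin{theorem}[Ekedahl]
\label{thm:ek1}
Let $M\in\Dt$.
\begin{enumerate}
\item[(i)] The cohomology of $\bs(M)$ has finite length and lies in
degrees $0$ and $1$ \cite[I.1.4(i)]{Ek}.
\item[(ii)] The finite-torsion objects form a Serre subcategory.  There is
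a largest finite-torsion subobject $M_{\mathrm{ft}}\subseteq M$, and
$M/M_{\mathrm{ft}}$ is a diagonal domino \cite[I.1.11, I.1.12]{Ek}.
\item[(iii)] If $M$ is a diagonal domino, each $H^{1-i}(M)$ is a domino
placed in internal degrees $i-1,i$ \cite[III.3.1]{Ek}.
\item[(iv)] The numbers $\rho_i(M):=T^{i-1,1-i}(M)$ are additive in short
exact sequences \cite[III.2.6.1]{Ek}.
\item[(v)] Twists and modifications are autoequivalences of $D^b_c(R)$
preserving $\Delta$, and $U_j(n\delta_1)\simeq U_{j+n}$
\cite[0.2, I.1.6(i)]{Ek}.
\end{enumerate}
\end{theorem}

Put $\rk M=\sum_i\rho_i(M)$ and
$\deg M=\ell(H^0\bs(M))-\ell(H^1\bs(M))$.  We extend $\rho_i$, $\rk$ and
$\deg$ to $\Dtor$ by additivity in triangles.  For $0\ne M\in\Dt$ put
$\mu(M)=\deg M/\rk M$, read as $+\infty$ in rank zero.  Such an $M$ is
\emph{semistable} if $\mu(N)\le\mu(M)$ for all $0\ne N\subsetneq M$, and
\emph{stable} if these inequalities are strict.

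\begin{lemma}
\label{lem:numerics}
An object $M\in\Dt$ has rank zero if and only if it is finite torsion, and
in that case $\deg M>0$ or $M=0$.  For every $M\in\Dtor$,
\begin{align*}
 \rho_i(M\{a\})&=\rho_{i+a}(M),& \deg M\{a\}&=\deg M,\\
 \rho_i(M(\varphi))&=\rho_i(M),&
 \deg M(\varphi)&=\deg M+\textstyle\sum_i\varphi(i)\rho_i(M).
\end{align*}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ek1}(ii) and (iii), an object of $\Dt$ is an iterated
extension of objects $L\{a\}$ and $U_j\{1-i\}$, with $L$ a Dieudonn\'e
module of finite length.  The object $L\{a\}$ has $\rho=0$ and degree
$\ell(L)$, and a modification only twists it by a power of Frobenius.  The
object $U_j\{1-i\}$ has $\rho=\delta_i$ and degree $j$, and up to a
Frobenius twist its modification is $U_{j+\varphi(i)}\{1-i\}$.  Everything
follows by additivity.
\end{proof}

\subsection{Torsion \texorpdfstring{$F$}{F}-gauges}

Grade $A=W[u,t]/(ut-p)$ by placing $u$ in degree $1$ and $t$ in degree
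$-1$.  A \emph{gauge} is a graded $A$-module $G$, and $G^i$ is its
\emph{level} $i$.  Let $G^\infty$ and $G^{-\infty}$ be the colimits of the
levels along $u$ and along $t$.  A \emph{torsion coherent $F$-gauge} is a
gauge whose levels have finite length, with $u$ bijective in all high
levels and $t$ bijective in all low levels, together with an isomorphism
$\sigma^*G^\infty\simeq G^{-\infty}$.  These form the abelian category
$\Coht$.  The gluing isomorphism will matter only through the equality
$\ell(G^\infty)=\ell(G^{-\infty})$.

The objects with $G^{-\infty}=0$ form a Serre subcategory.  For them the
gluing is vacuous, so this subcategory is the category $\cL$ of gauges of
finite total length.

Let $\cF\subset\Dt$ consist of the objects with $H^0\bs(M)=0$, which
Ekedahl calls $\bs$-$1$-torsion.  It is closed under subobjects by
Theorem~\ref{thm:ek1}(i).  Let $\cT\subset\Dt$ consist of the objects with
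no nonzero quotient in $\cF$.  It is closed under quotients.

\begin{theorem}[Ekedahl]
\label{thm:ek2}
\leavevmode
\begin{enumerate}
\item[(i)] There is a triangulated equivalence
$S\colon D^b_c(R)\to\Perf(k^{\mathrm{Syn}})$ with the bounded coherent
derived category of $F$-gauges.  One has $S(E)^{-\infty}=\bs(E)$, and
$S(E)^i$ is a Frobenius twist of $\bs(E(-\delta_i))$
\cite[II.3.1, II.5.3]{Ek}.
\item[(ii)] Each $M\in\Dt$ has a smallest subobject $G^2M$ with
$M/G^2M\in\cF$, and $G^2M\in\cT$ \cite[I.4.5, \S II.1]{Ek}.
\item[(iii)] One has $S(E)\in\Coht$ if and only if $E$ lies in the tilt
$\langle\cF[1],\cT\rangle$, that is, $\widetilde H^{-1}E\in\cF$,
$\widetilde H^0E\in\cT$, and the other $\widetilde H^iE$ vanish
\cite[\S II.1, II.5.3, II.5.4]{Ek}.
\end{enumerate}
\end{theorem}

If $G=S(E)$ lies in $\Coht$, part (i) and Lemma~\ref{lem:numerics} give
\begin{equation}
\label{eq:lengths}
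 \ell(G^{-\infty})=\deg E,\qquad \ell(G^i)=\deg E-\rho_i(E).
\end{equation}
Call $M\in\Dt$ \emph{acyclic} if $\bs(M)=0$.

\begin{lemma}
\label{lem:acyclic}
The functor $M\mapsto S(M[1])$ is an exact equivalence from the acyclic
objects onto $\cL$.  It matches acyclic subobjects with subgauges, and
level $i$ of $S(M[1])$ has length $\rho_i(M)$.
\end{lemma}

\begin{proof}
An acyclic $M$ lies in $\cF$, so $S(M[1])\in\Coht$.  By
\eqref{eq:lengths} this $F$-gauge lies in $\cL$ and has the stated
lengths.  Conversely, suppose $S(E)\in\cL$.  By
Theorem~\ref{thm:ek2}(iii), $S(E)$ is an extension in $\Coht$ of
$S(\widetilde H^0E)$ by $S((\widetilde H^{-1}E)[1])$.  Both lie in $\cL$,
so $\widetilde H^0E$ and $\widetilde H^{-1}E$ are acyclic.  Then
$\widetilde H^0E\in\cT\cap\cF=0$, and $E=(\widetilde H^{-1}E)[1]$.
Finally, a quotient of an acyclic object by an acyclic subobject is
acyclic, and on either side the short exact sequences are the
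distinguished triangles with all terms in the given category.
\end{proof}

\section{Semistability and gauges of finite length}
\label{sec:semistable}

\subsection{Weights}

Let $\theta$ be an additive real function on an abelian category.  An
object $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and
$\theta(N)\le0$ for all $N\subseteq M$ \cite{Ki}.

\begin{lemma}
\label{lem:king}
The $\theta$-semistable objects are closed under kernels, cokernels and
extensions.  A nonzero one is simple among them if and only if $\theta<0$
on its nonzero proper subobjects.
\end{lemma}

\begin{proof}
If $M$ is $\theta$-semistable and $N\subseteq M$ has $\theta(N)=0$, then
$N$ and $M/N$ are $\theta$-semistable.  This proves the second assertion.
The image of a morphism is a quotient of the source and a subobject of the
target, so it has weight zero.  This settles kernels and cokernels.  A
subobject of an extension is an extension of subobjects.
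\end{proof}

Fix $\lambda\in\mathbb Q$ and put $\theta_\lambda=\deg-\lambda\rk$.  For
$0\ne N\in\Dt$, the sign of $\theta_\lambda(N)$ is that of
$\mu(N)-\lambda$, also in rank zero by Lemma~\ref{lem:numerics}.  So
$\Domss(\lambda)$ is the abelian category of $\theta_\lambda$-semistable
objects, and its simple objects are the stable objects of slope $\lambda$.
Its nonzero objects have positive rank, so all its objects have finite
length in it.  Twists preserve it.

Define
\[
 x_i=i\lambda-\lfloor i\lambda\rfloor\in[0,1),\qquad
 \epsilon(i)=\lfloor i\lambda\rfloor-\lfloor(i-1)\lambda\rfloor,
\]
and, for $E\in\Dtor$ and $G\in\Coht$, the additive functions
\[
 w(E)=\deg E+\sum_ix_i\bigl(\rho_{i+1}(E)-\rho_i(E)\bigr),\qquad
 \eta(G)=\sum_ix_i\bigl(\ell(G^{i+1})-\ell(G^i)\bigr).
\]
Both sums are finite.  Since $\lambda-\epsilon(i)=x_i-x_{i-1}$,
Lemma~\ref{lem:numerics} and summation by parts give
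\begin{equation}
\label{eq:theta-w}
 \theta_\lambda(M)=\deg M(-\epsilon)-\sum_i(x_i-x_{i-1})\rho_i(M)
 =w\bigl(M(-\epsilon)\bigr).
\end{equation}
By \eqref{eq:lengths},
\begin{equation}
\label{eq:w-eta}
 w(E)=\ell(G^{-\infty})-\eta(G)\qquad\text{if }G=S(E)\in\Coht.
\end{equation}
In particular $w(M)=\eta(S(M[1]))$ for acyclic $M$.

\subsection{The length inequality and the reduction theorem}

For $G\in\Coht$, let $\Gamma G$ be the subgauge of elements killed both by
a power of $u$ and by a power of $t$.  It vanishes in all high and all low
levels.  So it is a subobject of $G$ lying in $\cL$, and
$\Gamma(G/\Gamma G)=0$.

\begin{lemma}[Length inequality]
\label{lem:length}
If $0\ne G\in\Coht$ and $\Gamma G=0$, then $\eta(G)<\ell(G^{-\infty})$.
\end{lemma}

\begin{proof}
Put $n=\ell(G^{-\infty})=\ell(G^\infty)$.  It is positive, since otherwise
$G=\Gamma G$.  Let $K\subseteq G$ be the $t$-power torsion, and put
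$b_i=\ell(K^i)$.  As $\Gamma G=0$, the map $u$ is injective on $K$, so
$0\le b_i\le b_{i+1}\le n$.  The map $t$ is injective on $G/K$, so
$\ell(G^{i+1})-\ell(G^i)\le b_{i+1}-b_i$.  Since $0\le x_i<1$ and $n>0$,
\[
 \eta(G)\le\sum_ix_i(b_{i+1}-b_i)<n.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:signs}
\leavevmode
\begin{enumerate}
\item[(i)] If $0\ne M\in\cT$, then $w(M)>0$.
\item[(ii)] If $M\in\cF$ is not acyclic, it has an acyclic subobject $M_0$
with $w(M_0)>w(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), put $G=S(M)$.  By Lemma~\ref{lem:acyclic},
$\Gamma G=S(M_0[1])$ with $M_0\in\Dt$.  Since $\Hom(M_0[1],M)=0$, we have
$\Gamma G=0$.  Now apply Lemma~\ref{lem:length} and \eqref{eq:w-eta}.

For (ii), put $G=S(M[1])$ and again write $\Gamma G=S(M_0[1])$ with $M_0$
acyclic.  The inclusion $\Gamma G\subseteq G$ comes from a map
$f\colon M_0\to M$, whose cone $C$ satisfies $S(C[1])=G/\Gamma G$.  By
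Theorem~\ref{thm:ek2}(iii),
$\ker f=\widetilde H^{-2}(C[1])=0$.  As $M$ is not acyclic, $C\ne0$.  So
$w(M_0)-w(M)=w(C[1])>0$ by Lemma~\ref{lem:length} and \eqref{eq:w-eta}.
\end{proof}

Let $\cL_\lambda$ be the category of $\eta$-semistable objects of $\cL$.

\begin{theorem}[Reduction to finite length]
\label{thm:reduction}
The functor $\Psi(M)=S(M(-\epsilon)[1])$ is an exact equivalence
$\Domss(\lambda)\simeq\cL_\lambda$, and $\ell(\Psi(M)^i)=\rho_i(M)$.  In
particular $\Domss(0)$ is the category of acyclic objects, and it is
equivalent to $\cL$.
\end{theorem}

\begin{proof}
By \eqref{eq:theta-w}, modification by $-\epsilon$ identifies
$\Domss(\lambda)$ with the $w$-semistable objects of $\Dt$.  Let $M$ be
$w$-semistable.  Proposition~\ref{prop:signs}(i) forces $G^2M=0$, so
$M\in\cF$.  Part (ii) then forces $M$ to be acyclic, and
$S(M[1])\in\cL_\lambda$ by Lemma~\ref{lem:acyclic}.

Conversely, let $M$ be acyclic with $S(M[1])\in\cL_\lambda$.  Then
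$w(M)=0$, and $w\le0$ on the acyclic subobjects of $M$.  Any other
subobject $N$ lies in $\cF$, so $w(N)<w(N_0)\le0$ for some acyclic
$N_0\subset N$.  Thus $M$ is $w$-semistable.

The lengths are given by Lemmas~\ref{lem:numerics} and~\ref{lem:acyclic}.
For $\lambda=0$, both $\epsilon$ and $\eta$ vanish.
\end{proof}

\subsection{The type filtration and the
\texorpdfstring{$F$}{F}-gauge heart}

This subsection proves Theorems~A and~B from the case $\lambda=0$, in
which $w=\deg$.  It is not needed for Theorem~C.

An HN filtration is a finite filtration with semistable quotients of
strictly decreasing slopes.  Its steps $F^{\ge a}_{\HN}$ and
$F^{>a}_{\HN}$ collect the quotients of slope $\ge a$ and $>a$.  The
\emph{type filtration} of a diagonal domino $M$ is indexed by
$\frac12\mathbb Z$ and determined as follows
\cite[III.2.3, III.2.4]{Ek}: $\Fil^0M$ is the largest subobject on which
$H^1\bs$ vanishes, $\Fil^{1/2}M=G^2M$, and
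$\Fil^{j+r}(M(r\mathbf1))=(\Fil^jM)(r\mathbf1)$ for $r\in\mathbb Z$.

\begin{theorem}
\label{thm:hn}
Each nonzero $M\in\Dt$ has exactly one HN filtration.  Its part of slope
$+\infty$ is $M_{\mathrm{ft}}$, and $F^{>0}_{\HN}M=G^2M$.  If $M$ is a
diagonal domino and $r\in\mathbb Z$, then $\Fil^rM=F^{\ge r}_{\HN}M$ and
$\Fil^{r+1/2}M=F^{>r}_{\HN}M$.
\end{theorem}

\begin{proof}
For existence, begin the filtration with $M_{\mathrm{ft}}$ and so assume
that $M$ is a nonzero diagonal domino.  Its nonzero subobjects have rank
in $[1,\rk M]$ and degree at most $\ell(H^0\bs(M))$, so their slopes have
a maximum $\nu$.  Choose a subobject $M_1$ of slope $\nu$ and of largest
rank.  It is semistable.  If $M_1\subseteq N\subseteq M$ and
$\theta_\nu(N/M_1)\ge0$, then $N$ has slope $\nu$, so $N/M_1$ has rank and
degree zero and vanishes.  Hence all nonzero subobjects of $M/M_1$ have
slope less than $\nu$, and we conclude by induction on the rank.

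There is no nonzero map from a semistable object to one of smaller slope,
as one sees from the slope of its image.  As usual this gives uniqueness.
It also shows that $F^{\ge0}_{\HN}M$ contains every subobject with
nonnegative HN slopes.

The last HN quotient of a nonzero object of $\cT$ lies in $\cT$, and has
positive degree by Proposition~\ref{prop:signs}(i).  The first HN step of
a nonzero object of $\cF$ lies in $\cF$, and has nonpositive degree.  So
the slopes of $G^2M$ are positive and those of $M/G^2M$ are not.  By
uniqueness $G^2M=F^{>0}_{\HN}M$.

The complex $\bs(G^2M)=S(G^2M)^{-\infty}$ lies in degree $0$, and
$F^{\ge0}_{\HN}M/F^{>0}_{\HN}M$ is acyclic by
Theorem~\ref{thm:reduction}.  So $H^1\bs$ vanishes on $F^{\ge0}_{\HN}M$.
Conversely, if $H^1\bs(N)=0$, the same holds for all quotients of $N$.
These then have nonnegative degree, so the HN slopes of $N$ are
nonnegative.  This proves the two formulas for $r=0$.  The general case
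follows because modification by $r\mathbf1$ adds $r$ to every slope.
\end{proof}

Write $\Dt^{\HN>0}$ and $\Dt^{\HN\le0}$ for the objects whose HN slopes
are all positive, respectively all nonpositive, and put $Z=-\deg+i\rk$.
As in \cite{Zh}, stability in $\Coht$ refers to the charge $-iZ$.  By
\eqref{eq:lengths} the corresponding slope of $G$ is
$\sum_j(\ell(G^j)-\ell(G^{-\infty}))/\ell(G^{-\infty})$, read as $+\infty$
on $\cL$.

\begin{theorem}
\label{thm:tilt}
There is a locally finite stability condition $(Z,\cP)$ on $\Dtor$ with
heart $\Dt$, and
\[
 S^{-1}\Coht=\bigl\langle\Dt^{\HN\le0}[1],\Dt^{\HN>0}\bigr\rangle
 =\cP((1/2,3/2]).
\]
The stable objects of $\Coht$ are obtained from the stable $M\in\Dt$ by
taking $S(M)$ if $\mu(M)>0$ and $S(M[1])$ if $\mu(M)\le0$.
\end{theorem}

\begin{proof}
By \cite[Proposition~5.3]{Br}, a stability condition amounts to the heart
of a bounded $t$-structure and an additive charge that gives each nonzero
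object a phase $\phi\in(0,1]$ and admits HN filtrations.
Lemma~\ref{lem:numerics} and Theorem~\ref{thm:hn} provide these data, with
$\mu=-\cot\pi\phi$.  A stability condition whose charge has discrete image
is locally finite \cite[\S4]{Br2}, and $Z$ takes values in $\mathbb Z[i]$.

By Theorem~\ref{thm:hn}, $\cT=\Dt^{\HN>0}=\cP((1/2,1])$ and
$\cF=\Dt^{\HN\le0}=\cP((0,1/2])$.  The display is therefore
Theorem~\ref{thm:ek2}(iii).  Multiplying $Z$ by $-i$ keeps the slices and
lowers their phases by $\frac12$.  For either charge the stable objects
are the simple objects of the slices, which gives the last assertion.
\end{proof}

\section{Stable objects and fixed-slope categories}
\label{sec:stable}

Write $\lambda=r+d/q$ with $r\in\mathbb Z$, $0<d\le q$ and $\gcd(d,q)=1$.
The sequence $x_i$ has period $q$ and vanishes exactly at the multiples of
$q$.

\subsection{The Christoffel domino and its Koszul complex}

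Let $I$ be the gauge $A/(u,t^q)$ with its generator in level $q$:
\[
 I=\bigl(k\xleftarrow{\ t\ }k\xleftarrow{\ t\ }\cdots
 \xleftarrow{\ t\ }k\bigr)\quad\text{in levels }1,\dots,q,\qquad u=0.
\]

\begin{definition}[{\cite[Definitions~4.4 and~4.18]{Zh}}]
\label{def:christoffel}
Let $Y$ be the acyclic object with $S(Y[1])=I$.  The \emph{Christoffel
word} of slope $d/q$ is the function
$\gamma(i)=\lfloor id/q\rfloor-\lfloor(i-1)d/q\rfloor$ on $[1,q]$,
extended by zero.  The \emph{Christoffel domino} is $U_{d/q}=Y(\gamma)$.
\end{definition}

For $q=1$ this gives $Y=U_0$ and $U_{1/1}=U_1$.  Put
$U=U_{d/q}(r\mathbf1)$.

\begin{proposition}
\label{prop:christoffel}
The object $U$ is stable of slope $\lambda$ and rank $q$, and
$\Psi(U)\simeq I$.  For $0<j<q$ it has a subobject $P_j$ of rank $j$ with
$\theta_\lambda(P_j)=-x_j$.
\end{proposition}

\begin{proof}
The object $Y$ is semistable of slope $0$, hence a diagonal domino, and
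$\rho_i(Y)=0$ outside $[1,q]$.  By Theorem~\ref{thm:ek1}(iii) its
cohomology lies in internal degrees $[0,q]$.  The functions
$\gamma+r\mathbf1$ and $\epsilon$ agree on $[1,q]$, so
$U\simeq Y(\epsilon)$ by Remark~\ref{rem:local}.

The nonzero subgauges of $I$ are its parts $I^{\le j}$ in levels $[1,j]$,
for $1\le j\le q$, and
\[
 \eta(I^{\le j})=x_0-x_j=-x_j.
\]
This is negative for $j<q$ and zero for $j=q$.  So $I$ is a simple object
of $\cL_\lambda$, and Theorem~\ref{thm:reduction} shows that $U$ is stable
with $\Psi(U)\simeq I$.  For $P_j$, modify by $\epsilon$ the subobject of
$Y$ that corresponds to $I^{\le j}$.
\end{proof}

Below, $\Hom_A$ and $\Ext_A$ are taken in the category of all gauges.

\begin{lemma}
\label{lem:koszul}
Let $N\in\cL$ and put $c_i=\ell(N^{i+1})-\ell(N^i)$.  Then $\Hom_A(N,I)$
is the $k$-dual of $\Ext^2_A(I,N)$, and
\[
 \ell\Hom_A(I,N)-\ell\Ext^1_A(I,N)+\ell\Hom_A(N,I)=c_0-c_q.
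\]
\end{lemma}

\begin{proof}
The ring $A$ is a domain and $A/u=k[t]$, so $(u,t^q)$ is a regular
sequence.  By the Koszul resolution, $\Ext^*_A(I,N)$ is the cohomology of
\[
 N^q\xrightarrow{\ (u,\,t^q)\ }N^{q+1}\oplus N^0
 \xrightarrow{\ (t^q,\,-u)\ }N^1 .
\]
The alternating sum of the lengths of these terms is $c_0-c_q$.  The last
cohomology group is $N^1/(uN^0+t^qN^{q+1})$, which is killed by $p=ut$.

A morphism $f\colon N\to I$ is determined by its component
$f_1\colon N^1\to k$, through $f_i=f_1t^{i-1}$ for $1\le i\le q$.  Given
any linear map $f_1$, these components commute with $t$ exactly when $f_1$
kills $t^qN^{q+1}$.  They commute with $u$ exactly when $f_1$ kills
$uN^0$, since $f_{i+1}u=pf_i=0$ for $1\le i<q$.  This proves the duality,
and the formula follows.
\end{proof}

\subsection{Classification}

\begin{theorem}
\label{thm:stable}
The stable objects of slope $\lambda$ are the $U\{m\}$, $m\in\mathbb Z$,
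and these are pairwise nonisomorphic.  The stable objects of slope
$+\infty$ are the twists of the simple Dieudonn\'e modules of finite
length.
\end{theorem}

\begin{proof}
The $U\{m\}$ are stable by Proposition~\ref{prop:christoffel}, and they
are distinguished by the support $[1-m,q-m]$ of $\rho$.  Let $M$ be stable
of slope $\lambda$, and put $c_i=\rho_{i+1}(M)-\rho_i(M)$.  The sequence
$\rho(M)$ is nonnegative, nonzero and finitely supported, so there is a
largest $a$ with $c_a>0$.  For $N=\Psi(M\{a\})$, the right side of the
formula in Lemma~\ref{lem:koszul} is $c_a-c_{a+q}>0$.  So there is a
nonzero map $I\to N$ or a nonzero map $N\to I$.  Both objects are simple
in $\cL_\lambda$.  Hence $N\simeq I$ and $M\{a\}\simeq U$.

An object of slope $+\infty$ is finite torsion, and it is stable exactly
when it is simple.  If $M=\bigoplus_iL_i\{i\}$, the cohomology of $M$ in
internal degree $-i$ is $L_i$, placed in cohomological degree $i$ alone.
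So each functor $M\mapsto L_i$ is exact on finite-torsion objects.
Therefore $M$ is simple if and only if one $L_i$ is simple and the others
vanish.
\end{proof}

\begin{theorem}
\label{thm:blocks}
In $\Domss(\lambda)$, the group $\Ext^1(U\{n\},U\{m\})$ is $k$ if
$|m-n|=q$ and is zero otherwise.  Direct sum is an equivalence
$\prod_{a=0}^{q-1}\Domss(\lambda)_a\simeq\Domss(\lambda)$, and each factor
is equivalent to $\cL\simeq\Domss(0)$.  These equivalences are exact and
$\mathbb Z_p$-linear.
\end{theorem}

\begin{proof}
After a twist, $n=0$.  Put $N=\Psi(U\{m\})$.  Since $\cL_\lambda$ is
closed under extensions of gauges, the group in question is
$\Ext^1_A(I,N)$.  The levels of $N$ have length $1$ on $[1-m,q-m]$ and
vanish elsewhere, so $c_0-c_q=2\delta_{m,0}-\delta_{|m|,q}$ in
Lemma~\ref{lem:koszul}.  Each of the two $\Hom$ groups has length
$\delta_{m,0}$, because $\Hom_A(I,I)=k$ and the twists of $U$ are distinct
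simple objects.  Hence $\ell\Ext^1_A(I,N)=\delta_{|m|,q}$.

By induction on length, $\Hom$ and $\Ext^1$ vanish between
$\Domss(\lambda)_a$ and $\Domss(\lambda)_{a'}$ when $a\not\equiv a'$
modulo $q$.  This gives the product decomposition.  Twisting permutes the
factors transitively, so it remains to identify $\Domss(\lambda)_0$.

For $b\in\mathbb Z$ let $I_b$ be the translate of $I$ to the levels
$[1-bq,q-bq]$.  Since $x$ has period $q$, it is a simple object of
$\cL_\lambda$.  By Theorem~\ref{thm:stable} and comparison of supports,
$I_b\simeq\Psi(U\{bq\})$.  So $\Psi$ identifies $\Domss(\lambda)_0$ with
the category $\mathcal B$ of iterated extensions of the gauges $I_b$.

Define $X\colon\cL\to\cL$ by $X(N)^i=N^{\lceil i/q\rceil}$.  Between
levels $i$ and $i+1$, take $t=1$ and $u=p$ if $q\nmid i$, and take the
maps of $N$ if $q\mid i$.  This functor is exact.  It is fully faithful,
because the components of a morphism agree wherever $t=1$.  Its essential
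image consists of the $G\in\cL$ in which $t\colon G^{i+1}\to G^i$ is
bijective for $q\nmid i$: once these bijections are used to identify
levels, $ut=p$ forces $u=p$ there.  So the essential image is closed under
extensions.  Every object of $\cL$ is an iterated extension of copies of
$k$ placed in single levels, and $X$ sends $k$ in level $1-b$ to $I_b$.
The essential image is therefore $\mathcal B$, and
$\Domss(\lambda)_0\simeq\cL\simeq\Domss(0)$.

Equivalences of abelian categories are exact.  They are
$\mathbb Z_p$-linear here because all $\Hom$ groups are $p$-power torsion.
\end{proof}

This completes the proof of Theorem~C.

\begin{remark}
The higher extension groups of \cite[Proposition~4.28 and
Theorem~4.31]{Zh} can be read from the same complex.  The gauge $I$
vanishes on the two open points that are glued to form
$k^{\mathrm{Syn}}$ \cite[\S4.1]{Bh}, so $\Ext^j_A(I,N)$ is also the
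extension group in $\Perf(k^{\mathrm{Syn}})$.  By Lemma~\ref{lem:koszul},
for $j\ge2$ the group $\Hom_{D^b_c(R)}(U,U\{m\}[j])$ is $k$ if
$(j,m)=(2,0)$ and is zero otherwise.
\end{remark}

\subsection{Weakly simple objects}

A diagonal domino $M$ has \emph{type $\frac12$} if $\Fil^{1/2}M=M$ and
$\Fil^1M=0$.  By Theorem~\ref{thm:hn}, these are the objects of $\Dt$ with
all HN slopes in $(0,1)$.  A nonzero one is \emph{weakly simple} if it is
not an extension of two nonzero objects of type $\frac12$.

\begin{theorem}
\label{thm:weak}
The weakly simple objects are the twists of $U_{1/q}$ and of
$U_{(q-1)/q}$, for $q\ge2$.
\end{theorem}

\begin{proof}
A weakly simple object has a one-step HN filtration and is simple in its
semistable category.  By Theorem~\ref{thm:stable} it is a twist of some
$U=U_{d/q}$ with $0<d<q$.  On nonzero objects of type $\frac12$, the
additive functions $\deg$ and $\rk-\deg$ take positive integer values.  On
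$U$ they equal $d$ and $q-d$.  So $U$ is weakly simple if $d=1$ or
$d=q-1$.

Suppose $2\le d\le q-2$, and put $\lambda=d/q$.  Choose $0<j<q$ with
$jd\equiv1\pmod q$.  The subobject $P=P_j$ of
Proposition~\ref{prop:christoffel} has $\theta_\lambda(P)=-1/q$.  Since
$U$ is semistable, $\theta_\lambda\ge-1/q$ on quotients of $P$, and
$\theta_\lambda\le1/q$ on subobjects of $U/P$.  On the other hand, a
nonzero object of slope at most $0$ has
$\theta_\lambda\le-\lambda\le-2/q$, and one of slope at least $1$ has
$\theta_\lambda\ge1-\lambda\ge2/q$.  So the HN slopes of $P$ lie in
$(0,\lambda]$ and those of $U/P$ lie in $[\lambda,1)$.  Both objects are
nonzero of type $\frac12$, and $U$ is not weakly simple.
\end{proof}

\begin{thebibliography}{BTCB24}

\bibitem[BKT14]{BKT}
P.~Baumann, J.~Kamnitzer and P.~Tingley,
\emph{Affine Mirkovi\'c--Vilonen polytopes},
Publ. Math. IH\'ES \textbf{120} (2014), 113--205.

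\bibitem[BTCB24]{BTCB}
R.~Bennett-Tennenhaus and W.~Crawley-Boevey,
\emph{Semilinear clannish algebras},
Proc. London Math. Soc. \textbf{129} (2024), e12637.

\bibitem[Bha22]{Bh}
B.~Bhatt, \emph{Prismatic $F$-gauges},
lecture notes, Princeton University, 2022.

\bibitem[Bri07]{Br}
T.~Bridgeland, \emph{Stability conditions on triangulated categories},
Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[Bri08]{Br2}
T.~Bridgeland, \emph{Stability conditions on K3 surfaces},
Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[CB00]{CB}
W.~Crawley-Boevey,
\emph{On the exceptional fibres of Kleinian singularities},
Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem[Eke86]{Ek}
T.~Ekedahl, \emph{Diagonal complexes and $F$-gauge structures},
Hermann, Paris, 1986.

\bibitem[IR83]{IR}
L.~Illusie and M.~Raynaud,
\emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt},
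Publ. Math. IH\'ES \textbf{57} (1983), 73--212.

\bibitem[Kin94]{Ki}
A.~D. King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem[Muk87]{Mu}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I},
Vector bundles on algebraic varieties (Bombay, 1984),
Oxford University Press, 1987, 341--413.

\bibitem[Yan26]{Ya}
Y.~Yang, \emph{Ekedahl's equivalence explained},
preprint, 2026, arXiv:2609.39293.

\bibitem[Zha26a]{Zh}
Y.~Zhang, \emph{Harder--Narasimhan filtration of torsion $F$-gauges},
preprint, 2026, arXiv:2609.27089.

\bibitem[Zha26b]{Zh2}
Y.~Zhang, \emph{The stacky approach to de Rham--Witt cohomology},
preprint, 2026, arXiv:2610.28149.

\end{thebibliography}

\end{document}
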